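\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb}
\usepackage{mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1, #2\rangle}
\newcommand{\Poly}{\mathcal{P}_k}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Recovery of All the Derivatives of the Conductivity at a Point of the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reconstruct the Taylor polynomial, of any order, of a bounded measurable conductivity at every point of a Lipschitz boundary where this polynomial exists in the $L^1$ sense. The reconstruction uses local data, and it is H\"older stable with the optimal exponent. In particular, the derivatives of order $k$ of a conductivity in $W^{s,p}$ are recovered in the whole range where they have a trace. We also show that the data determine the Taylor polynomial of the difference of two conductivities, with no regularity assumed on either of them.
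\end{abstract}

In electrical impedance tomography one applies voltages to the surface of a body and tries to infer its conductivity from the resulting currents. Here the body is a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge 2$, and a \emph{conductivity} is a measurable function such that $\kappa\le\gamma\le\kappa^{-1}$, for a fixed $\kappa>0$. A voltage $f\in H^{\frac12}(\partial\Omega)$ induces the potential $u\in H^1(\Omega)$ given by
\begin{equation}\label{eq:BVP}
\dv(\gamma\nabla u)=0,\qquad u|_{\partial\Omega}=f.
\end{equation}
The measurements are encoded in the Dirichlet-to-Neumann map
\begin{equation*}
\inner{\Lambda_\gamma f}{v|_{\partial\Omega}}:=\int_\Omega\gamma\nabla u\cdot\nabla v,\qquad v\in H^1(\Omega).
\end{equation*}
We will only use voltages supported in a relatively open set $\Gamma\subset\partial\Omega$, which can be arbitrarily small, and $\norm{\cdot}_\Gamma$ is the norm of a bilinear form on these voltages.

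Calder\'on \cite{Cal} asked whether $\Lambda_\gamma$ determines $\gamma$. When the domain and the conductivity are smooth, Kohn and Vogelius \cite{KV} proved that it determines every derivative of $\gamma$ at the boundary, and Sylvester and Uhlmann \cite{SU} read these derivatives from the symbol of $\Lambda_\gamma$. Alessandrini \cite{Ale} proved uniqueness and stability at a Lipschitz boundary for $\gamma_1,\gamma_2\in W^{1,p}$, $p>n$, with $\gamma_1-\gamma_2$ sufficiently smooth near the boundary; the local version is due to Alessandrini and Gaburro \cite{AG}. Nakamura and Tanuma \cite{NT} and Kang and Yun \cite{KY} gave local formulas for the higher derivatives, under classical differentiability assumptions on both $\gamma$ and $\partial\Omega$.

On Lipschitz domains, Brown \cite{Br} reconstructed the boundary value of a rough conductivity, and Brown, Garc\'ia and Zhang \cite[Appendix]{GZ} reconstructed the gradient of a $C^1$ conductivity. Our starting point is the theorem of Ponce-Vanegas \cite{PV}. For $\gamma\in W^{s,p}(\Omega)$ and $1<p<\infty$, it recovers $\gamma$ almost everywhere on $\partial\Omega$ if $s>\frac1p$, and the normal derivative $\partial_\nu\gamma$ if $s>\max\{1+\frac1p,\frac3p\}$. It leaves aside the range $1+\frac1p<s\le\frac3p$, the endpoints, and the derivatives of higher order.

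For $n\ge3$, recent preprints of Chen, Jiang, Liu and Tao prove uniqueness in the bulk, from data on the whole boundary, for conductivities in $W^{1,n}$ \cite{CJLT1} and even in $W^{1,2}$ \cite{CJLT2}. These theorems do not concern local data, formulas for the derivatives, or stability. For measurable conductivities uniqueness in the bulk fails, according to \cite{OAI} and \cite[Thm.~1.2]{CJLT2}. We show that boundary determination of every order survives in this class: it is enough that the derivatives exist at the point where we look for them.

We understand derivatives as Calder\'on and Zygmund \cite{CZ} did. For $y\in\partial\Omega$ put
\begin{equation*}
[g]_{q,r}:=\Big(\frac1{r^n}\int_{\Omega\cap B_r(y)}\abs{g}^q\Big)^{\frac1q}.
\end{equation*}
We write $g\in t^q_k(y)$ if there is a polynomial $P$ of degree at most $k$ such that $[g-P]_{q,r}=o(r^k)$ as $r\to0$. This polynomial is unique, and we set $\partial^\alpha g(y):=\partial^\alpha P(y)$. For $k<\sigma\le k+1$ we write $g\in T^q_\sigma(y)$ if moreover
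\begin{equation*}
\norm{g}_{T^q_\sigma(y)}:=\sum_{\abs\alpha\le k}\abs{\partial^\alpha g(y)}+\sup_{r>0}r^{-\sigma}[g-P]_{q,r}<\infty .
\end{equation*}

\begin{theorem}\label{thm:main}
Let $y$ be any point of $\Gamma$, let $k\ge0$ be an integer, and let $k<\sigma\le k+1$ and $\abs\alpha\le k$.

{\bf (A)} For $h\ll1$ there exist voltages $f_{1,h},\dots,f_{N,h}$ supported in $\Gamma$, with $N=N(n,k)$, and a rational function $\mathcal R_{\alpha,h}$ of the matrix $M_h(\gamma):=(\inner{\Lambda_\gamma f_{i,h}}{f_{j,h}})_{i,j}$, such that every conductivity $\gamma\in t^1_k(y)$ satisfies
\begin{equation}\label{eq:formula}
\mathcal R_{\alpha,h}(M_h(\gamma))=\partial^\alpha\gamma(y)+o(h^{k-\abs\alpha})\quad\text{as }h\to0.
\end{equation}
The error is $O(h^{\sigma-\abs\alpha})$ if $\gamma\in T^1_\sigma(y)$. The voltages and the rational function are independent of the conductivity.

{\bf (B)} If two conductivities have norm at most $A$ in $T^1_\sigma(y)$, then
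\begin{equation}\label{eq:stability}
\abs{\partial^\alpha\gamma_1(y)-\partial^\alpha\gamma_2(y)}\le C\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_\Gamma^{1-\abs\alpha/\sigma},
\end{equation}
where $C$ depends only on $\Omega,\Gamma,y,\kappa,\sigma$ and $A$.
\end{theorem}

The point $y$ may be a corner, and $\gamma$ may be discontinuous in every neighborhood of $y$. The case $k=0$ is essentially known; see \cite{Br}, \cite{PV} and \cite[Prop.~2.7]{CJLT2}. For $\sigma=k+\beta$ and $\abs\alpha=k$ the exponent in \eqref{eq:stability} is $\frac{\beta}{k+\beta}$. The exponents obtained in \cite{Ale,AG} for the class $C^{k,\beta}$ are at most $\prod_{j=1}^k\frac\beta{j+\beta}$, which is smaller when $k\ge2$; for $k=1$ see also \cite{Ch}. We show in Section~\ref{sec:Sharp} that our exponent is optimal, and that no stability estimate holds if $L^1$ is replaced by $L^q$ with $q<1$.

Alessandrini's theorem has a feature that Theorem~\ref{thm:main} lacks: the higher regularity is required only of the difference $\gamma_1-\gamma_2$. Our second result keeps this feature and drops all regularity of the conductivities themselves.

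\begin{theorem}\label{thm:rough}
There exists $q<\infty$, depending only on $\Omega$ and $\kappa$, with the following property. Let $y,k,\sigma,\alpha$ be as in Theorem~\ref{thm:main}, let $\gamma_1,\gamma_2$ be arbitrary conductivities, and put $\epsilon:=\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_\Gamma$.

{\bf (A)} If $\gamma_1-\gamma_2\in t^q_k(y)$ and $\epsilon=0$, then $\partial^\alpha(\gamma_1-\gamma_2)(y)=0$.

{\bf (B)} If $\norm{\gamma_1-\gamma_2}_{T^q_\sigma(y)}\le A$ and $0<\epsilon\le\frac12$, then
\begin{equation*}
\abs{\partial^\alpha(\gamma_1-\gamma_2)(y)}\le C\epsilon^{1-\abs\alpha/\sigma}(1+\abs{\log\epsilon})^C,
\end{equation*}
where $C$ depends only on $\Omega,\Gamma,y,\kappa,\sigma$ and $A$.
\end{theorem}

We do not know whether one can take $q=1$ in Theorem~\ref{thm:rough}, or remove the logarithm.

The proof of Theorem~\ref{thm:main}, in Section~\ref{sec:Recovery}, uses singular solutions of high order as in \cite{Ale}, and it treats their correction terms as in \cite{Br,PV}. Calder\'on \cite{Cal} used products of harmonic gradients to solve the linearized problem. We use them to build a kernel that reproduces polynomials whatever the shape of the boundary, and then a Newton iteration gains one derivative at each step.

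Singular solutions of prescribed form are not available for Theorem~\ref{thm:rough}, and neither is unique continuation, on which the localized potentials of \cite{Geb} rest. In Section~\ref{sec:Rough} we localize the energy by counting dimensions. This way of combining the inequalities of Poincar\'e and Caccioppoli is familiar from \cite{CM} and \cite{BH}; we apply it with a weight, and at many scales at once.

To return to Sobolev spaces we need to know at which points the derivatives exist. The next statement is of a classical type, compare \cite{CZ}, \cite[Ch.~3]{Zie} and \cite[Thm.~2]{PV}, and we give a short proof in Section~\ref{sec:Taylor}.

\begin{theorem}\label{thm:Taylor}
Let $k\ge0$ be an integer, $s>k$ and $1\le p<\infty$. If $g\in B^s_{p,1}(\Omega)$, then $g\in t^1_k(y)$ for all $y\in\partial\Omega$ outside a set that is $\mathcal H^{n-(s-k)p}$-null if $(s-k)p<n$, and empty otherwise. If $\partial^\alpha g\in BV(\Omega)$ for $\abs\alpha\le k$, then $g\in t^1_k(y)$ for almost every $y\in\partial\Omega$.
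\end{theorem}

\begin{corollary}\label{cor:Sobolev}
Let $1\le p<\infty$, and let $\gamma$ be a conductivity in $W^{s,p}(\Omega)$ with $s>k+\frac1p$, or in one of the endpoint spaces $B^{k+1/p}_{p,1}(\Omega)$ and $W^{k+1,1}(\Omega)$. Then \eqref{eq:formula} recovers the trace of $\partial^\alpha\gamma$, for all $\abs\alpha\le k$, at almost every $y\in\Gamma$.

If $k\ge1$, then at almost every $y\in\Gamma$ there are also voltages $u_h$ supported in $\Gamma$ and constants $c_{0,h}\sim1$ and $c_1>0$, all independent of $\gamma$, such that $f_h:=\gamma(y)^{-\frac12}u_h$ satisfies
\begin{equation}\label{eq:single}
\inner{\Lambda_\gamma f_h}{f_h}=c_{0,h}-c_1\partial_\nu\log\gamma(y)\,h+o(h).
\end{equation}
\end{corollary}

Identity \eqref{eq:single} is the formula of \cite[Thm.~1(B)]{PV}, now free of the restriction $s>\frac3p$. The range of $s$ cannot be enlarged: derivatives of order $k$ have no trace on $W^{s,p}$ when $s<k+\frac1p$, nor when $s=k+\frac1p$ and $p>1$; see \cite{Tri}. A list of notations closes the article.

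\section{Reconstruction at a Point}\label{sec:Recovery}

We take $y=0$ and choose coordinates, a radius $\delta>0$ and a Lipschitz function $\psi$ on $\R^{n-1}$ with $\psi(0)=0$, so that
\begin{equation*}
\Omega\cap B_\delta=\{x\in B_\delta\mid t(x)>0\},\quad\text{where } t(x):=x_n-\psi(x'),
\end{equation*}
and $\partial\Omega\cap B_\delta\subset\Gamma$. We keep these coordinates in the following sections, and we identify functions with their traces inside $\inner{\Lambda_\gamma\cdot}{\cdot}$.

If $u\in H^1(\Omega)$ and $u+w$ solves \eqref{eq:BVP} with $w\in H^1_0(\Omega)$, then $\norm{w}_{H^1}\lesssim\norm{\dv(\gamma\nabla u)}_{H^{-1}}$. Hence, for $u,v\in H^1(\Omega)$,
\begin{equation}\label{eq:quadratic}
\abs[\Big]{\inner{\Lambda_\gamma u}{v}-\int_\Omega\gamma\nabla u\cdot\nabla v}
\lesssim\norm{\dv(\gamma\nabla u)}_{H^{-1}}\norm{\dv(\gamma\nabla v)}_{H^{-1}},
\end{equation}
because the left side equals $\abs{\int_\Omega\gamma\nabla w\cdot\nabla v}$.

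We place the singularities at $-he_n$ and use the variable $X:=x/h+e_n$. If $x\in\Omega\cap B_\delta$, then $x_n\ge-C\abs{x'}$, so $h\lesssim\abs{x+he_n}$. It follows that, for $h\ll1$,
\begin{equation}\label{eq:geometry}
\abs X\sim1+\abs x/h\quad\text{and}\quad h\abs X\lesssim1\qquad\text{for all }x\in\Omega.
\end{equation}
All our functions will be controlled by $\omega(x):=h^{-\frac n2}\abs X^{-n-k-1}$, which is bounded in $L^2(\Omega)$. On the space $\Poly$ of polynomials of degree at most $k$ we use the norm
\begin{equation*}
\norm R_h:=\sum_{\abs\alpha\le k}h^{\abs\alpha}\abs{\partial^\alpha R(0)}.
\end{equation*}
Since $\abs{R(x)}\lesssim\norm R_h\abs X^k$ in $\Omega$, we have
\begin{equation}\label{eq:moments}
\int_\Omega\abs R\,\omega^2\lesssim\norm R_h,\qquad\int_\Omega\abs R^2\omega^2\lesssim\norm R_h^2.
\end{equation}

\subsection{A Reproducing Formula}

For an integer $e$, let $\mathcal A_e$ be the span of the functions $R(X)\abs X^b\log^m\abs X$ on $\R^n\setminus\{0\}$, where $R$ is a homogeneous polynomial, $\deg R+b=e$, and $m\ge0$ is an integer. Derivatives map $\mathcal A_e$ to $\mathcal A_{e-1}$, and every $F\in\mathcal A_e$ is $O(\abs X^{e+1})$ for $\abs X\gtrsim1$. We call $U$ a \emph{multipole} if it is harmonic in $\R^n\setminus\{0\}$, homogeneous of some degree $-d$ with $d\ge n+2k+2$, and belongs to $\mathcal A_{-d}$.

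\begin{lemma}\label{lem:products}
Let $a:=n+3k+3$. For every $R\in\Poly$, the function $R(X)\abs X^{-2a}$ is a linear combination of products $\nabla U\cdot\nabla V$ of multipoles.
\end{lemma}

\begin{proof}
By the decomposition into spherical harmonics we may assume that $R=\abs X^{2b}Y$, where $Y$ is a homogeneous harmonic polynomial of degree $l$ and $l+2b\le k$. Let $\Phi$ be a radial function with $\nabla\Phi=X/\abs X^n$. Put $\Psi:=Y\Phi$ if $l=0$, and $\Psi:=(2-n-l)^{-1}Y\abs X^{2-n-2l}$ if $l\ge1$. Both functions are harmonic away from the origin, and by Euler's identity
\begin{equation*}
\nabla\Phi\cdot\nabla\Psi=Y\abs X^{2-2n-2l}.
\end{equation*}
We apply $\Delta^m$ to this equality, with $m:=a+1-n-l-b\ge2k+4$. On the left we use that $\Delta(fg)=2\sum_i\partial_if\,\partial_ig$ for harmonic $f$ and $g$. On the right we use that
\begin{equation*}
\Delta(Y\abs X^{-\tau})=\tau(\tau-2l-n+2)Y\abs X^{-\tau-2},
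\end{equation*}
where the constant is positive for $\tau\ge2n+2l-2$. The result is
\begin{equation*}
\sum_{i_1,\dots,i_m}\nabla(\partial_{i_1}\cdots\partial_{i_m}\Phi)\cdot\nabla(\partial_{i_1}\cdots\partial_{i_m}\Psi)=cY\abs X^{2b-2a},\qquad c>0.
\end{equation*}
The functions in parentheses are homogeneous of degree at most $2-n-m\le-n-2k-2$, so they are multipoles.
\end{proof}

Consider on $\Poly$ the inner product $(R,S)_h:=h^{-n}\int_\Omega R(x)S(x)\abs X^{-2a}\,dx$. We have $(R,R)_h\sim\norm R_h^2$ uniformly in $h$: the upper bound follows from \eqref{eq:moments}, and the lower bound holds because $\Omega$ contains a ball $B_{ch}(he_n)$. Hence the basis dual to $\{X^\alpha\}_{\abs\alpha\le k}$ is bounded in $\norm\cdot_h$. We expand $R$ in this dual basis and apply Lemma~\ref{lem:products} to each $X^\alpha$. We obtain a finite list of pairs of multipoles $(U^\mu,V^\mu)$, depending only on $n$ and $k$, and polynomials $S_\mu\in\Poly$ with $\norm{S_\mu}_h\lesssim1$, such that
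\begin{equation}\label{eq:reproducing}
R=\sum_\mu S_\mu\,h^{-n}\int_\Omega R(x)\,(\nabla U^\mu\cdot\nabla V^\mu)(X)\,dx\qquad\text{for all }R\in\Poly.
\end{equation}

\subsection{Approximate Solutions}

Fix $\chi\in C_c^\infty(B_\delta)$ equal to one near the origin, and write
\begin{equation*}
F^{[h]}(x):=h^{1-\frac n2}\chi(x)F(X).
\end{equation*}
We adapt the multipoles to a polynomial conductivity through an expansion of Hadamard type. If $Y$ is a homogeneous harmonic polynomial of degree $l$ and $p$ is a polynomial in one variable, then
\begin{equation*}
\Delta\big(Y\abs X^bp(\log\abs X)\big)=Y\abs X^{b-2}\big[(\partial+b)(\partial+b+2l+n-2)p\big](\log\abs X).
\end{equation*}
A nonzero differential operator with constant coefficients maps the polynomials onto themselves. Therefore $\Delta:\mathcal A_e\to\mathcal A_{e-2}$ is onto, and we fix a linear right inverse $G$ for each $e$.

Let $Q\in\Poly$ satisfy $Q(-he_n)\ne0$. Its Taylor expansion at $-he_n$ reads $Q(x)=\sum_lh^lQ_l(X)$, with $Q_l$ homogeneous of degree $l$ and $Q_l=0$ for $l>k$. Given a multipole $U$ of degree $-d$, we set $U_0:=U$ and
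\begin{equation}\label{eq:recursion}
U_i:=-G\sum_{l=1}^i\dv\Big(\frac{Q_l}{Q_0}\nabla U_{i-l}\Big)\in\mathcal A_{i-d},\qquad u_Q:=\sum_{i=0}^{k+1}h^iU_i^{[h]}.
\end{equation}
If $Q$ is constant, then $u_Q=U^{[h]}$. We say that $Q$ is \emph{admissible} if $Q(-he_n)\ge\kappa/2$ and its coefficients are $O(1)$. The constants below depend on this bound, but not on $h$.

\begin{lemma}\label{lem:approx}
If $Q$ is admissible, then in $\Omega$
\begin{gather*}
\abs{\nabla u_Q}\lesssim\omega,\qquad\abs{\nabla u_Q-h^{-\frac n2}(\nabla U)(X)}\lesssim h\omega,\\
\norm{\dv(Q\nabla u_Q)}_{H^{-1}}\lesssim h^{k+1}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\tilde u$ be defined as $u_Q$, but without the cutoff. By \eqref{eq:geometry} we have $\abs{\tilde u}+\abs{\nabla\tilde u}\lesssim h^{-\frac n2}\abs X^{-d}$. Since $\abs X\gtrsim h^{-1}$ where $\chi\neq1$, and $d-k-1\ge n+k+1$, we get
\begin{equation}\label{eq:cutoff}
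\abs{\nabla(u_Q-\tilde u)}\lesssim h^{k+1}\omega.
\end{equation}
For $i\ge1$ we have $h^i\abs{\nabla U_i}\lesssim h^i\abs X^{i-d}\lesssim h\abs X^{1-d}$, and the first two estimates follow. The recursion \eqref{eq:recursion} cancels the terms with $l+i\le k+1$ in $\dv(Q\nabla\tilde u)$, so
\begin{equation*}
\dv(Q\nabla\tilde u)=h^{-1-\frac n2}\sum_{\substack{l\le k,\ i\le k+1\\ l+i\ge k+2}}h^{l+i}\dv(Q_l\nabla U_i)(X).
\end{equation*}
Each summand is $O(h^{l+i}\abs X^{l+i-d-1})=O(h^{k+2}\abs X^{k+1-d})$. Thus $\abs{\dv(Q\nabla\tilde u)}\lesssim h^{k+1}\omega$, which together with \eqref{eq:cutoff} gives the last estimate.
\end{proof}

We denote by $u^\mu_Q$ and $v^\mu_Q$ the functions built from $U^\mu$ and $V^\mu$. By induction, each $U_i$ is a combination of finitely many fixed elements of $\mathcal A_{i-d}$, with coefficients that are polynomials in those of the $Q_l/Q_0$. Let $F_1,\dots,F_N$ be all the fixed elements that arise from the $U^\mu$ and $V^\mu$. The voltages of Theorem~\ref{thm:main} are
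\begin{equation*}
f_{i,h}:=F_i^{[h]}\big|_{\partial\Omega}.
\end{equation*}
They are bounded in $H^{\frac12}(\partial\Omega)$, because $F_i^{[h]}$ and its gradient are $O(\omega)$. The functions $u^\mu_Q$ and $v^\mu_Q$ are combinations of the $F_i^{[h]}$, with coefficients that are rational in $Q$ and bounded when $Q$ is admissible. For an $N\times N$ matrix $M$, we write $M(u^\mu_Q,v^\mu_Q)$ for its bilinear form evaluated at these two vectors of coefficients. In particular $M_h(\gamma)(u^\mu_Q,v^\mu_Q)=\inner{\Lambda_\gamma u^\mu_Q}{v^\mu_Q}$.

\subsection{The Iteration}

Given a matrix $M$, we improve a guess $Q$ by means of the map
\begin{equation*}
\mathcal N(Q):=Q+\sum_\mu S_\mu\Big[M(u^\mu_Q,v^\mu_Q)-\int_\Omega Q\nabla u^\mu_Q\cdot\nabla v^\mu_Q\Big].
\end{equation*}
Let $\pi_j$ delete the monomials in $x$ of degree greater than $j$, and define
\begin{equation}\label{eq:iteration}
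Q^{(0)}:=\pi_0\sum_\mu S_\mu M(u^\mu_1,v^\mu_1),\qquad Q^{(j)}:=\pi_j\mathcal N(Q^{(j-1)})\quad\text{for }1\le j\le k.
\end{equation}
The rational functions of Theorem~\ref{thm:main} are $\mathcal R_{\alpha,h}(M):=\partial^\alpha Q^{(k)}(0)$.

\begin{lemma}\label{lem:iteration}
Let $\gamma$ be a conductivity, and let $P\in\Poly$ have coefficients bounded by $A$ and $P(0)\ge\kappa$. Suppose that
\begin{equation*}
E:=h^{k+1}+\int_\Omega\abs{\gamma-P}\omega^2+\abs{M-M_h(\gamma)}\le Ah^k.
\end{equation*}
If $h\le h_0$, then \eqref{eq:iteration} is well defined and $\norm{Q^{(k)}-P}_h\le CE$. Here $h_0$ and $C$ depend on $A$, but not otherwise on $\gamma$, $P$ or $M$.
\end{lemma}

\begin{proof}
We first show that every admissible $Q$ satisfies
\begin{equation}\label{eq:Newton}
\norm{\mathcal N(Q)-P}_h\lesssim E+h\norm{Q-P}_h+\norm{Q-P}_h^2.
\end{equation}
We apply \eqref{eq:reproducing} to $P-Q$ and find that $\mathcal N(Q)-P=\sum_\mu S_\mu(I_1+I_2+I_3+I_4)$, where, omitting the indices $\mu$ and $Q$,
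\begin{align*}
I_1&:=M(u,v)-\inner{\Lambda_\gamma u}{v},\\
I_2&:=\inner{\Lambda_\gamma u}{v}-\int_\Omega\gamma\nabla u\cdot\nabla v,\\
I_3&:=\int_\Omega(\gamma-P)\nabla u\cdot\nabla v,\\
I_4&:=\int_\Omega(P-Q)\big(\nabla u\cdot\nabla v-h^{-n}(\nabla U\cdot\nabla V)(X)\big).
\end{align*}
By Lemma~\ref{lem:approx} and \eqref{eq:moments} we have $\abs{I_1}+\abs{I_3}\lesssim E$ and $\abs{I_4}\lesssim h\norm{P-Q}_h$. The function $\gamma-P$ is bounded in $\Omega$, so $\abs{\gamma-P}^2\lesssim\abs{\gamma-P}$; this is why an $L^1$ hypothesis suffices. Thus
\begin{equation}\label{eq:residual}
\norm{\dv(\gamma\nabla u)}_{H^{-1}}^2\lesssim h^{2k+2}+\int_\Omega\abs{\gamma-Q}^2\omega^2\lesssim E+\norm{P-Q}_h^2,
\end{equation}
and likewise for $v$. By \eqref{eq:quadratic} the same bound holds for $\abs{I_2}$, and \eqref{eq:Newton} follows.

We now prove by induction that
\begin{equation}\label{eq:induction}
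\norm{Q^{(j)}-P}_h\lesssim h^{j+1}+E\qquad\text{for }0\le j\le k.
\end{equation}
Notice that $\pi_j$ does not increase $\norm\cdot_h$, and that $\norm{\pi_jP-P}_h\lesssim h^{j+1}$.

The constant $Q=P(0)$ is admissible, and \eqref{eq:Newton} gives $\norm{\mathcal N(Q)-P}_h\lesssim h^2+E$. For this $Q$ we have $u^\mu_Q=u^\mu_1$ and $v^\mu_Q=v^\mu_1$. By Lemma~\ref{lem:approx}, and \eqref{eq:reproducing} with $R=Q$, the polynomial $\mathcal N(Q)$ differs from $\sum_\mu S_\mu M(u^\mu_1,v^\mu_1)$ by $O(h)$ in the norm $\norm\cdot_h$. This proves \eqref{eq:induction} for $j=0$.

Suppose that \eqref{eq:induction} holds for $j-1$, where $1\le j\le k$. As $E\le Ah^k$, we have $\norm{Q^{(j-1)}-P}_h\lesssim h^j$. The degree of $Q^{(j-1)}$ is at most $j-1$, so its coefficients are within $O(h)$ of those of $\pi_{j-1}P$, and it is admissible for small $h$. Then \eqref{eq:Newton} gives $\norm{\mathcal N(Q^{(j-1)})-P}_h\lesssim E+h^{j+1}+h^{2j}$, and \eqref{eq:induction} follows because $2j\ge j+1$. The case $j=k$ is the lemma.
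\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the Taylor polynomial of $\gamma\in t^1_k(0)$. The number $P(0)$ is a limit of averages of $\gamma$, so $P(0)\ge\kappa$. A dyadic decomposition gives
\begin{equation*}
\int_\Omega\abs{\gamma-P}\omega^2\lesssim\sum_{\lambda\ge1}\lambda^{-n-2k-2}[\gamma-P]_{1,\lambda h}.
\end{equation*}
The function $r^{-k}[\gamma-P]_{1,r}$ is bounded on $(0,\infty)$ and tends to zero with $r$, so the sum is $o(h^k)$ by dominated convergence. It is $O(h^\sigma)$ if $\gamma\in T^1_\sigma(0)$. Part (A) now follows from Lemma~\ref{lem:iteration} with $M=M_h(\gamma)$.

For (B), let $P_1,P_2$ be the Taylor polynomials and let $\epsilon:=\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_\Gamma$, so that $\abs{M_h(\gamma_1)-M_h(\gamma_2)}\lesssim\epsilon$. If $\epsilon^{1/\sigma}\le h\le h_0$, we apply Lemma~\ref{lem:iteration} to both conductivities with the same matrix $M=M_h(\gamma_1)$. In both cases $E\lesssim h^\sigma$, and therefore $\norm{P_1-P_2}_h\lesssim h^\sigma$. We let $h$ decrease to $\epsilon^{1/\sigma}$ and get \eqref{eq:stability}. If $\epsilon^{1/\sigma}>h_0$, then \eqref{eq:stability} follows from the bound $A$.
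\end{proof}

\section{Differences of Rough Conductivities}\label{sec:Rough}

To prove Theorem~\ref{thm:rough} we look for places where the Taylor polynomial of $\gamma_1-\gamma_2$ essentially has a sign, and we concentrate the energy of a solution there.

We need the estimate of Meyers \cite{Mey} in the following local form, which fixes the exponent $q$ of the theorem. There is $1<q<\infty$, depending only on $\Omega$ and $\kappa$, such that if $F$ is Lipschitz in $\R^n$ and $u$ solves \eqref{eq:BVP} with $f=F|_{\partial\Omega}$, then for every ball $B$
\begin{equation}\label{eq:Meyers}
\Big(\frac1{\abs B}\int_{B\cap\Omega}\abs{\nabla u}^{2q'}\Big)^{\frac1{q'}}\lesssim\frac1{\abs B}\int_{2B\cap\Omega}\abs{\nabla u}^2+\sup_{2B}\abs{\nabla F}^2.
\end{equation}
This is Gehring's lemma \cite[Ch.~V]{Gia} applied to the gradient of $u-F$, extended by zero. Its hypothesis follows from the Caccioppoli and Sobolev--Poincar\'e inequalities, since the extension vanishes on a fixed proportion of $2B$ whenever $\frac32B\not\subset\Omega$.

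For $z\in\partial\Omega$ near the origin we use the boxes
\begin{equation*}
D_s(z):=\{x\mid\abs{x'-z'}<s,\ 0<t(x)<s\}.
\end{equation*}
They are uniformly bi-Lipschitz images of cylinders, so the scaled Poincar\'e and trace inequalities hold in them with uniform constants.

\subsection{Localized Solutions}

Let $r_1>\dots>r_m$ be small powers of $\frac14$, let $K\ge4$, and let $y_i=(y_i',\psi(y_i'))$ satisfy $r_i\le\abs{y_i'}\le2r_i$. Put $\ell_i:=r_i/K$; the balls $B^i:=B_{\ell_i}(y_i)$ are disjoint. We define
\begin{equation*}
W_i(x):=r_i^k\Big(1+\frac{\abs{x-y_i}}{\ell_i}\Big)^{k+1},\quad W:=\min_iW_i,\quad L:=\log K+\frac1m\log\frac1{r_m}.
\end{equation*}
No constant in this section depends on $m$, $K$, the $r_i$ or the $y_i$.

\begin{lemma}\label{lem:localized}
For every conductivity $\gamma$ there is a solution $u$ of \eqref{eq:BVP}, with $f$ supported in $\Gamma$, such that
\begin{gather}
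\norm f_{H^{1/2}}^2\lesssim r_m^{-k},\qquad\int_\Omega W\abs{\nabla u}^2\lesssim1,\label{eq:upper}\\
\sum_ir_i^k\int_{B^i\cap\{t\ge cL^{-nq}\ell_i\}}\abs{\nabla u}^2\gtrsim1,\label{eq:lower}
\end{gather}
and such that for every $g\in L^\infty(\Omega)$
\begin{equation}\label{eq:remainder}
\int_\Omega\abs g\abs{\nabla u}^2\lesssim(LK)^n\sup_{r>0}\frac{[g]_{q,r}}{r^k(1+r/r_1)}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The covering.} The function $\rho(x):=\min_i(\ell_i+\abs{x-y_i})$ is 1-Lipschitz, and $\abs{\nabla W}\le(k+1)W/\rho$ almost everywhere. Write $\abs x_*:=r_m+\abs x$. From $r_i+\abs{x-y_i}\sim r_i+\abs x$ we get
\begin{equation}\label{eq:weights}
K^{-1}\abs x_*\lesssim\rho(x)\lesssim\abs x_*,\qquad W(x)\gtrsim\abs x_*^k\,(1+\abs x_*/r_1).
\end{equation}
In particular $\rho\sim\ell_i$ and $W\sim W_i\sim r_i^k$ in $B^i$. If $\abs{x-y_i}\ge r_i$, then $\abs{x-y_i}\gtrsim\abs x_*$. Hence, for a fixed large ball $B_R$,
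\begin{equation*}
\int_{B_R}\rho^{-n}\lesssim\int_{B_R}\frac{dx}{\abs x_*^n}+\sum_i\int_{B_{r_i}(y_i)}\frac{dx}{(\ell_i+\abs{x-y_i})^n}\lesssim mL.
\end{equation*}
Let $0<\eta\le\frac14$ be a constant, to be chosen in terms of $n$, $k$ and $\kappa$. By Vitali's lemma we can cover $\Omega$ with balls $\mathcal B_b$ of center $x_b\in\Omega$ and radius $\eta\rho(x_b)$, in such a way that the balls $\frac15\mathcal B_b$ are disjoint. In $2\mathcal B_b$ we have $\frac12\le\rho/\rho(x_b)\le\frac32$. Consequently $W\sim W(x_b)$ there, and the balls $2\mathcal B_b$ have bounded overlap, both uniformly in $\eta$. The number of balls is at most $C\eta^{-n}\int_{B_R}\rho^{-n}\le C\eta^{-n}mL$.

\emph{The solution.} Take an integer $L'\sim L$ such that $mL'$ exceeds the number of balls, and let $s_i:=c\ell_i/L'$ with $c$ small. For each $i$ we choose $L'$ points $z_{ia}\in\partial\Omega$ whose projections $z'_{ia}$ are $2s_i$-separated, and such that $D_{s_i}(z_{ia})$ and $B_{s_i}(z_{ia})$ lie in $B^i$. Fix $\phi\in C_c^\infty(B_{1/2})$ equal to one in $B_{1/4}$, and for $\xi\in\R^{mL'}$ put
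\begin{equation*}
F(x):=\sum_{i,a}\xi_{ia}\,s_i^{1-\frac n2}\phi\Big(\frac{x-z_{ia}}{s_i}\Big).
\end{equation*}
Let $u=F+v$ solve \eqref{eq:BVP} with $f=F|_{\partial\Omega}$, and extend $v\in H^1_0(\Omega)$ by zero. The function $v$ depends linearly on $\xi$, and there are more unknowns than balls. We can therefore choose $\xi$ so that
\begin{equation*}
\int_{\mathcal B_b}v=0\quad\text{for every }b,\qquad\sum_{i,a}r_i^k\xi_{ia}^2=1.
\end{equation*}
The bumps have disjoint supports, so $\norm F_{H^1}^2\lesssim r_m^{-k}$ and $J_F^2:=\int W\abs{\nabla F}^2\lesssim1$.

\emph{The upper bound.} Let $J_v^2:=\int W\abs{\nabla v}^2$. We apply Poincar\'e's inequality in each $\mathcal B_b$ and add, to find $\int W\rho^{-2}v^2\le C\eta^2J_v^2$. Testing the equation for $F+v$ against $Wv$ then gives
\begin{equation*}
\kappa J_v^2\le\kappa^{-1}J_FJ_v+C\eta J_v(J_F+J_v),
\end{equation*}
with $C=C(n,k,\kappa)$. We fix $\eta$ so small that this implies $J_v\lesssim J_F$, and \eqref{eq:upper} follows.

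\emph{Higher integrability.} If $2\mathcal B_b$ meets $B^i$, then $\rho(x_b)\le4\ell_i$, so $\mathcal B_b\subset4B^i$ and $W(x_b)\lesssim r_i^k$. By the bounded overlap,
\begin{equation*}
\sum_bW(x_b)\abs{\mathcal B_b}\sup_{2\mathcal B_b}\abs{\nabla F}^2\lesssim\sum_{i,a}r_i^k\ell_i^ns_i^{-n}\xi_{ia}^2\lesssim L^n.
\end{equation*}
We use H\"older's inequality and \eqref{eq:Meyers} in each ball, and we add with the aid of this bound and \eqref{eq:upper}. The outcome is
\begin{equation}\label{eq:Holder}
\int_\Omega\abs g\abs{\nabla u}^2\lesssim L^n\max_b\frac1{W(x_b)}\Big(\frac1{\abs{\mathcal B_b}}\int_{\mathcal B_b\cap\Omega}\abs g^q\Big)^{\frac1q}.
\end{equation}
By \eqref{eq:weights}, the ball $\mathcal B_b$ lies in some $B_r$ with $r\sim\abs{x_b}_*$, its radius is at least $cr/K$, and $W(x_b)\gtrsim r^k(1+r/r_1)$. Thus \eqref{eq:Holder} implies \eqref{eq:remainder}.

\emph{The lower bound.} On the base of $D_{s_i}(z_{ia})$, the trace of $u$ equals $\xi_{ia}s_i^{1-n/2}$ in a fixed proportion of the area and vanishes in another fixed proportion. The trace and Poincar\'e inequalities give $\xi_{ia}^2\lesssim\int_{D_{s_i}(z_{ia})}\abs{\nabla u}^2$, and so
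\begin{equation}\label{eq:mass}
\sum_ir_i^k\int_{B^i\cap\Omega}\abs{\nabla u}^2\gtrsim1.
\end{equation}
Since $\partial\Omega$ is Lipschitz, the layer $Z:=\{x\in\Omega\mid\dist(x,\partial\Omega)<\theta\rho(x)\}$ fills a proportion $O(\theta)$ of each $\mathcal B_b$. By \eqref{eq:Holder} with $g=W\ind_Z$ we have $\int_ZW\abs{\nabla u}^2\lesssim L^n\theta^{1/q}$. If $\theta$ is a small multiple of $L^{-nq}$, then $Z$ carries at most half of the sum in \eqref{eq:mass}. In $B^i\cap\Omega\setminus Z$ we have $t\ge\dist(\cdot,\partial\Omega)\gtrsim\theta\ell_i$, which proves \eqref{eq:lower}.
\end{proof}

\subsection{The Sign of a Polynomial}

For a large parameter $H$ we set $K_j:=H^{(2k+2)^{k-j}}$, for $0\le j\le k$. Thus $K_j\ge H$ and $K_{j-1}^{-1/2}=K_j^{-k-1}$.

\begin{lemma}\label{lem:sign}
Let $H\gg1$ and $r\ll1$, and let $P\in\Poly$ satisfy $\norm P_r=r^k$. There are an index $0\le j\le k$, a sign $\pm$, and a point $z=(z',\psi(z'))$ with $r\le\abs{z'}\le2r$, such that for $K=K_j$ and every $x\in\Omega$
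\begin{equation*}
\pm P(x)\ge K^{-\frac12}r^{k-j}t(x)^j\,\ind_{B_{r/K}(z)}(x)-CK^{-j-1}r^k\Big(1+\frac{K\abs{x-z}}r\Big)^{k+1}.
\end{equation*}
The constant $C$ does not depend on $H$, $r$ or $P$.
\end{lemma}

\begin{proof}
A dilation preserves the Lipschitz constant of $\psi$, so we may assume that $r=1$ and that $\delta$ is large. We expand $P$ along vertical lines:
\begin{equation*}
P(x)=\sum_{j=0}^kp_j(x')t(x)^j,\qquad p_j(x'):=\frac1{j!}(\partial_n^jP)(x',\psi(x')).
\end{equation*}
The functions $p_j$ are uniformly bounded and Lipschitz in $\abs{x'}\le3$. Let $\tau:=1/(3k+3)$ and $A_j:=\{1+j\tau\le\abs{x'}\le2-j\tau\}$. The supremum over $A_k\times[-1,1]$ is a norm on $\Poly$, so $\max_j\max_{A_k}\abs{p_j}\gtrsim1$. As $H$ is large, there is a least $j$ such that $\max_{A_j}\abs{p_j}\ge K_j^{-1/2}$. Let $z'$ attain this maximum, and let $\pm$ be the sign of $p_j(z')$.

Take $x\in\Omega$ and put $d:=\abs{x-z}$. If $d\le\tau$, then $0<t(x)\lesssim d$ and $\pm p_j(x')\ge K^{-1/2}-Cd$. For $i<j$ we also have $x'\in A_i$, so $\abs{p_i(x')}\le K_i^{-1/2}\le K^{-k-1}$. Therefore
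\begin{equation*}
\pm P(x)\ge K^{-\frac12}t(x)^j-Cd^{j+1}-CK^{-k-1}.
\end{equation*}
If $d>\tau$, then $x\notin B_{1/K}(z)$ and $\abs{P(x)}\lesssim d^{k+1}$. To conclude, notice that $d^{j+1}$, $d^{k+1}$ and $K^{-k-1}$ are all at most $K^{-j-1}(1+Kd)^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
We first derive an inequality common to both parts. Suppose that $\gamma_1-\gamma_2=\beta P+g$, where $\beta>0$ and $P\in\Poly$ satisfies $\norm P_{r_i}=r_i^k$ for $i=1,\dots,m$. Suppose also that
\begin{equation}\label{eq:H}
H\ge H_0\Big(1+\frac1m\log\frac1{r_m}\Big)^{4nqk}
\end{equation}
for a large constant $H_0$, and that Lemma~\ref{lem:sign} yields the same index $j$ and the same sign at all the scales $r_i$. After exchanging $\gamma_1$ and $\gamma_2$ if necessary, the sign is $+$. Let $y_i$ be the points given by that lemma, and let $u$ be the solution of Lemma~\ref{lem:localized} for $\gamma_1$ and $K=K_j$.

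In $B^i$ we use Lemma~\ref{lem:sign} at the scale $r_i$, and outside these balls we use it at a scale for which $W_i(x)=W(x)$. We get
\begin{equation*}
P\ge K^{-\frac12}\sum_ir_i^{k-j}t^j\ind_{B^i}-CK^{-j-1}W\qquad\text{in }\Omega.
\end{equation*}
By \eqref{eq:upper} and \eqref{eq:lower},
\begin{equation*}
\int_\Omega P\abs{\nabla u}^2\ge\big(cK^{\frac12}L^{-nqk}-C\big)K^{-j-1}\ge K^{-k-1}.
\end{equation*}
The last step holds for large $H_0$, because $K\ge H$ and \eqref{eq:H} imply that $L^{nqk}\le K^{1/4}(1+\log K)^{nqk}$. On the other hand, the Dirichlet principle for $\gamma_2$ gives
\begin{equation*}
\int_\Omega(\gamma_1-\gamma_2)\abs{\nabla u}^2\le\inner{(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f}{f}\lesssim\epsilon r_m^{-k}.
\end{equation*}
We combine these two bounds with \eqref{eq:remainder} and arrive at
\begin{equation}\label{eq:master}
\beta K^{-k-1}\lesssim\epsilon r_m^{-k}+(LK)^n\sup_{r>0}\frac{[g]_{q,r}}{r^k(1+r/r_1)}.
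\end{equation}

{\bf (A)} Suppose that the Taylor polynomial of $\gamma_1-\gamma_2$ is not zero. We replace $k$ by the lowest degree that occurs in it. Then $\gamma_1-\gamma_2=\beta P+g$, where $\beta>0$, $[g]_{q,r}=o(r^k)$, and $P$ is homogeneous with $\norm P_r=r^k$ for all $r$. Fix $H:=H_0(6k+7)^{4nqk}$.

For a large integer $J$, at least $J/(2k+2)$ of the scales $4^{-J-1},\dots,4^{-2J}$ share the index and the sign of Lemma~\ref{lem:sign}. We take them as $r_1,\dots,r_m$. Then $\frac1m\log\frac1{r_m}\le6k+6$, so \eqref{eq:H} holds, and $K$ and $L$ are bounded independently of $J$. The function $r^{-k}[g]_{q,r}$ is bounded and tends to zero with $r$, so the supremum in \eqref{eq:master} tends to zero as $J\to\infty$. Since $\epsilon=0$, we get $\beta=0$, a contradiction.

{\bf (B)} Let $T$ be the Taylor polynomial of $\gamma_1-\gamma_2$; we may assume that $T\ne0$. We use a single scale $r_1=h$, write $T=\beta P$ with $\beta:=h^{-k}\norm T_h$, and define $H$ by equality in \eqref{eq:H}. Then $K$ and $L$ are at most $C\abs{\log h}^C$, and the supremum in \eqref{eq:master} is at most $Ah^{\sigma-k}$. Hence
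\begin{equation*}
\norm T_h\lesssim\abs{\log h}^C(\epsilon+h^\sigma).
\end{equation*}
If $\epsilon$ is small we take $h\sim\epsilon^{1/\sigma}$, and otherwise the bound $A$ suffices.
\end{proof}

\section{Taylor Expansions at the Boundary}\label{sec:Taylor}

We reduce Theorem~\ref{thm:Taylor} to the existence of Lebesgue points.

\begin{lemma}\label{lem:reduction}
Let $g\in W^{k,1}(\Omega)$ and $y\in\partial\Omega$. If there are numbers $c_\alpha$ such that $[\partial^\alpha g-c_\alpha]_{1,r}\to0$ for all $\abs\alpha\le k$, then $g\in t^1_k(y)$ and $\partial^\alpha g(y)=c_\alpha$.
\end{lemma}

\begin{proof}
After subtracting a polynomial we may assume that every $c_\alpha$ is zero. Suppose that a function $w$ satisfies $[w]_{1,r}\to0$ and $[\nabla w]_{1,r}=o(r^j)$, and let $w_r$ be its mean in $D_r(y)$. By Poincar\'e's inequality the mean of $\abs{w-w_r}$ in $D_r(y)$ is $o(r^{j+1})$, so $w_r-w_{r/2}=o(r^{j+1})$. As $w_r\to0$, a telescoping sum gives $w_r=o(r^{j+1})$. Since $\Omega\cap B_{cr}(y)\subset D_r(y)\subset B_{Cr}(y)$, we conclude that $[w]_{1,r}=o(r^{j+1})$. We apply this successively to the derivatives of $g$ of order $k-1,k-2,\dots,0$.
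\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Taylor}]
If $w\in BV(\Omega)$ has trace $w_0$, then $[w-w_0(y)]_{1,r}\to0$ at almost every $y\in\partial\Omega$; see \cite[Sec.~5.3, Thm.~2]{EG}. With Lemma~\ref{lem:reduction} this proves the second assertion.

For the first one put $\tau:=s-k$. The derivatives of $g$ of order at most $k$ are restrictions of functions in $B^\tau_{p,1}(\R^n)$, so it is enough to find the Lebesgue points of such a function $w$. Let $w=\sum_{\lambda\ge1}w_\lambda$ be its Littlewood--Paley decomposition. If $\tau p\ge n$, then the series converges uniformly by Bernstein's inequality, and $w$ is continuous. If $\tau p<n$, we define
\begin{equation*}
G_\lambda(y):=\sum_{r\ge1/\lambda}\frac1{r^n}\int_{B_r(y)}\abs{w_\lambda},
\end{equation*}
where $r$ is dyadic. Let $\mu$ be a measure such that $\mu(B_r(x))\le r^{n-\tau p}$ for all $x$ and $r$. By Jensen's inequality and Fubini's theorem, the term of radius $r$ has norm at most $Cr^{-\tau}\norm{w_\lambda}_{L^p}$ in $L^p(\mu)$. Thus
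\begin{equation}\label{eq:Frostman}
\sum_\lambda\norm{G_\lambda}_{L^p(\mu)}\lesssim\sum_\lambda\lambda^\tau\norm{w_\lambda}_{L^p}<\infty.
\end{equation}
By Frostman's lemma \cite[Thm.~8.8]{Mat}, every Borel set of positive $\mathcal H^{n-\tau p}$-measure carries a nonzero measure of this kind. Hence $\sum_\lambda G_\lambda(y)<\infty$ outside an $\mathcal H^{n-\tau p}$-null set.

Fix a point $y$ where the sum is finite. We have $w_\lambda=w_\lambda*\lambda^n\varphi(\lambda\,\cdot)$ for a fixed Schwartz function $\varphi$, so $\abs{w_\lambda}\lesssim G_\lambda(y)$ in $B_{1/\lambda}(y)$. It follows that
\begin{equation*}
\frac1{r^n}\int_{B_r(y)}\abs{w_\lambda-w_\lambda(y)}\lesssim G_\lambda(y)\qquad\text{for all }r>0.
\end{equation*}
For each $\lambda$ the left side tends to zero with $r$. By dominated convergence, $y$ is a Lebesgue point of $w$ with value $\sum_\lambda w_\lambda(y)$.
\end{proof}

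\begin{proof}[Proof of Corollary~\ref{cor:Sobolev}]
We have $W^{s,p}\subset B^{k+1/p}_{p,1}$ for $s>k+\frac1p$, and $W^{1,1}\subset BV$. By Theorem~\ref{thm:Taylor}, $\gamma\in t^1_k(y)$ almost everywhere in all three cases. The values $\partial^\alpha\gamma(y)$ are the usual traces. For $W^{k+1,1}$ this was part of the statement quoted above. In the Besov case we take $\tau=\frac1p$, and a multiple of the surface measure as $\mu$; then \eqref{eq:Frostman} shows that $\sum_\lambda w_\lambda$ converges in $L^p(\partial\Omega)$, and its sum is the trace. Theorem~\ref{thm:main}(A) gives the first assertion.

To prove \eqref{eq:single}, let $y=0$ be a point where $\gamma\in t^1_1(0)$ and $\partial\Omega$ has a tangent plane. We rotate so that $\nu=-e_n$. Then \eqref{eq:geometry} still holds, and the indicator function of $h^{-1}\Omega+e_n$ tends to that of $\{X_n>1\}$ almost everywhere. We use Section~\ref{sec:Recovery} with $k=1$, $Q=\gamma(0)$ and $u_h:=U^{[h]}$, where $U$ is the multipole $\partial_n^6\Phi$ and $\nabla\Phi=X/\abs X^n$. By \eqref{eq:quadratic} and \eqref{eq:residual},
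\begin{equation*}
\inner{\Lambda_\gamma u_h}{u_h}=\gamma(0)\int_\Omega\abs{\nabla u_h}^2+\nabla\gamma(0)\cdot\int_\Omega x\abs{\nabla u_h}^2+o(h).
\end{equation*}
The first integral is $c_{0,h}$. By Lemma~\ref{lem:approx} and dominated convergence,
\begin{equation*}
\frac1h\int_\Omega x\abs{\nabla u_h}^2\to\int_{X_n>1}(X-e_n)\abs{\nabla U}^2\,dX=c_1e_n,\qquad c_1>0,
\end{equation*}
because $\abs{\nabla U}$ is even in $X'$. It remains to divide by $\gamma(0)$.
\end{proof}

\section{Sharpness}\label{sec:Sharp}

If $u$ solves \eqref{eq:BVP} for $\gamma_2$, then \eqref{eq:quadratic} gives
\begin{equation}\label{eq:continuity}
\abs{\inner{(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})u}{u}}\lesssim\int_\Omega\abs{\gamma_1-\gamma_2}\abs{\nabla u}^2.
\end{equation}
The second example below is a laminate; for the relation between homogenization and the convergence of Dirichlet-to-Neumann maps, see \cite{FKR}.

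\begin{theorem}\label{thm:sharp}
{\bf (A)} The exponent $1-\abs\alpha/\sigma$ cannot be increased in Theorem~\ref{thm:main}(B) or in Theorem~\ref{thm:rough}(B).

{\bf (B)} Let $\Omega$ be the unit ball, $0<q<1$ and $\sigma:=\min\{2,\frac1q\}$. There are $a>0$ and conductivities $\frac12\le\gamma_{1,m},\gamma_{2,m}\le2$, bounded in $T^q_\sigma(y)$ uniformly in $m$ and $y\in\partial\Omega$, such that
\begin{equation*}
\partial_\nu\gamma_{1,m}-\partial_\nu\gamma_{2,m}=a\ \text{ on }\partial\Omega,\qquad\lim_{m\to\infty}\norm{\Lambda_{\gamma_{1,m}}-\Lambda_{\gamma_{2,m}}}_{\partial\Omega}=0.
\end{equation*}
\end{theorem}

\begin{proof}
{\bf (A)} Take $\phi\in C_c^\infty(\R^n)$ with $\partial^\alpha\phi(0)=1$, and let $\gamma_1:=1+h^\sigma\phi((x-y)/h)$ and $\gamma_2:=1$. The Taylor remainder of order $k$ of $\phi$ is $O(\abs x^\sigma)$ in $\R^n$, so $\gamma_1$ is bounded in $T^q_\sigma(y)$ for every $q$. We have $\partial^\alpha(\gamma_1-\gamma_2)(y)=h^{\sigma-\abs\alpha}$, while $\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_{\partial\Omega}\lesssim h^\sigma$ by \eqref{eq:continuity}.

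{\bf (B)} Here we write $\rho:=\abs x$ and $t:=1-\rho$, and we set $b_1:=1$, $b_2:=1+at$ and $e:=1+t/8$. For $b=b_1$ or $b=b_2$, define $\theta(t)$ and $\theta'(t)$ by
\begin{equation*}
2\theta+\tfrac12\theta'+(1-\theta-\theta')b=e,\qquad\tfrac12\theta+2\theta'+(1-\theta-\theta')b^{-1}=e.
\end{equation*}
For $b=1$ this linear system is invertible, with solution $\theta=\theta'=t/4$. For $b=b_2$ both unknowns are therefore $t/4+O(at)$, and they lie in $[0,t/2]$ if $a$ is small. Let $\{mt\}$ be the fractional part of $mt$, for $m\ge2$. We let $\gamma_{i,m}$ be $2$ where $\{mt\}<\theta$, $\frac12$ where $\theta\le\{mt\}<\theta+\theta'$, and $b_i$ elsewhere. Then $\gamma_{i,m}$ and $1/\gamma_{i,m}$ both converge weakly-$*$ to $e$.

We have $\gamma_{i,m}=b_i$ unless $\{mt\}<t$, that is, unless $t$ lies in some interval $[\frac jm,\frac j{m-1})$. The intervals that meet $[0,r]$ have total length at most $2r^2$. If $P_i$ is the first-order Taylor polynomial of $b_i$ at $y$, we deduce that $[\gamma_{i,m}-P_i]_{q,r}^q\lesssim r+r^{2q}$ for $r\le1$. This proves the claims about $T^q_\sigma(y)$ and the normal derivatives. We also have $\int_0^r\abs{\gamma_{i,m}-1}\,dt\lesssim r^2$.

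For $\gamma=\gamma_{i,m}$, the map $\Lambda_\gamma$ multiplies a spherical harmonic $Y$ of degree $l$ by a number $\mu_l(\gamma)$, and $\mu_0(\gamma)=0$. For $l\ge1$, inequality \eqref{eq:continuity} with $\gamma_2=1$ and $u=\rho^lY$ gives
\begin{equation*}
\abs{\mu_l(\gamma)-l}\lesssim l^2\int_0^1\abs{\gamma-1}(1-t)^l\,dt\lesssim1,
\end{equation*}
uniformly in $m$. The norm we must estimate is comparable to $\sup_{l\ge1}l^{-1}\abs{\mu_l(\gamma_{1,m})-\mu_l(\gamma_{2,m})}$, so it suffices to show that each of these differences tends to zero.

Fix $l\ge1$, write the solution with data $Y$ as $w(\rho)Y$, and let $z:=\rho^{n-1}\gamma w'$. Then
\begin{equation*}
w'=\rho^{1-n}\gamma^{-1}z,\quad z'=l(l+n-2)\rho^{n-3}\gamma w,\quad w(1)=1,\quad z(1)=\mu_l(\gamma).
\end{equation*}
By Gronwall's inequality and the Arzel\`a--Ascoli theorem, every subsequence has a further one along which $(w,z)$ converges locally uniformly in $(0,1]$. The limit solves the system with $e$ in place of both $\gamma$ and $\gamma^{-1}$, and its energy $\int_0^1(\abs{w'}^2+\rho^{-2}w^2)\rho^{n-1}\,d\rho$ is finite.

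There is only one such solution with $w(1)=1$. Indeed, for the difference of two of them $wz$ vanishes at $\rho=1$, and it tends to zero along a sequence $\rho\to0$ because $wz/\rho$ is integrable. As $(wz)'$ is comparable to the energy density, the difference is zero. Hence $\mu_l(\gamma_{i,m})$ tends to a limit that does not depend on $i$.
\end{proof}

Finally, for $n\ge3$ the expansion in Theorem~\ref{thm:rough}(A) must be assumed, since it does not follow from the equality of the data. This remark, which is used nowhere else, relies on the preprints \cite{OAI} and \cite[Thm.~1.2]{CJLT2}. They provide two different conductivities in a ball with the same Dirichlet-to-Neumann map. Let $\gamma_i$ be a rescaled copy of the $i$-th of them in each of the disjoint balls $B_{c\lambda}(\lambda e_n)\subset\Omega$, for small dyadic $\lambda$, and let $\gamma_i=1$ elsewhere. By the Dirichlet principle, exchanging finitely many copies does not alter the data. By \eqref{eq:continuity} and dominated convergence we get $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, although $\liminf_{r\to0}[\gamma_1-\gamma_2]_{1,r}>0$.

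\subsection*{Notations}

\begin{itemize}
\item Points are $x=(x',x_n)$, and $\nu$ is the outward unit normal. $B_r(y)$ is the open ball of center $y$ and radius $r$, $B_r:=B_r(0)$, and $2B$ is the ball concentric with $B$ of twice the radius. $\mathcal H^d$ is Hausdorff measure; on $\partial\Omega$, ``almost every'' refers to $\mathcal H^{n-1}$.
\item All functions are real. Sums in $\lambda$ run over powers of two, and $q'$ is the exponent conjugate to $q$.
\item $A\lesssim B$ and $A=O(B)$ mean that $\abs A\le CB$, and $A\sim B$ means that $A\lesssim B\lesssim A$. The constants $c,C>0$ may depend on $\Omega,\Gamma,y,\kappa,k$ and on the stated a priori bounds, but never on $h$. We write $h\ll1$ and $H\gg1$ for sufficiently small and sufficiently large quantities.
\item $\norm\Lambda_\Gamma$ is the supremum of $\abs{\inner{\Lambda f}{g}}$ over all $f,g$ supported in $\Gamma$ with norm at most one in $H^{\frac12}(\partial\Omega)$.
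\item $W^{s,p}$ is the Sobolev--Slobodeckij space, $H^s:=W^{s,2}$, and $H^{-1}$ is the dual of $H^1_0(\Omega)$. $BV$ is the space of functions of bounded variation. The Besov space $B^s_{p,1}(\R^n)$ has norm $\sum_{\lambda\ge1}\lambda^s\norm{w_\lambda}_{L^p}$, where $w_\lambda$ is the Littlewood--Paley piece of $w$ with frequencies $\abs\xi\sim\lambda$, or $\abs\xi\lesssim1$ if $\lambda=1$. The space $B^s_{p,1}(\Omega)$ consists of the restrictions of these functions.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ale} G.~Alessandrini. Singular solutions of elliptic equations and the determination of conductivity by boundary measurements. {\em J. Differential Equations}, 84:252--272, 1990.

\bibitem{AG} G.~Alessandrini and R.~Gaburro. The local Calder\'on problem and the determination at the boundary of the conductivity. {\em Comm. Partial Differential Equations}, 34:918--936, 2009.

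\bibitem{BH} M.~Bebendorf and W.~Hackbusch. Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients. {\em Numer. Math.}, 95:1--28, 2003.

\bibitem{Br} R.~Brown. Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result. {\em J. Inverse Ill-Posed Probl.}, 9:567--574, 2001.

\bibitem{Cal} A.~Calder\'on. On an inverse boundary value problem. In {\em Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., Rio de Janeiro, 1980.

\bibitem{CZ} A.~Calder\'on and A.~Zygmund. Local properties of solutions of elliptic partial differential equations. {\em Studia Math.}, 20:171--225, 1961.

\bibitem{CJLT1} L.~Chen, Y.~Jiang, H.~Liu, and L.~Tao. Determining $W^{1,n}$ conductivities for Calder\'on's problem in $\R^n$. arXiv:2610.01529, 2026.

\bibitem{CJLT2} L.~Chen, Y.~Jiang, H.~Liu, and L.~Tao. Revisiting the borderline between visibility and invisibility in the Calder\'on problem. arXiv:2612.17170, 2026.

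\bibitem{Ch} M.~Choulli. Comments on the determination of the conductivity at the boundary from the Dirichlet-to-Neumann map. arXiv:2107.03061, 2021.

\bibitem{CM} T.~Colding and W.~Minicozzi~II. Harmonic functions on manifolds. {\em Ann. of Math. (2)}, 146:725--747, 1997.

\bibitem{EG} L.~Evans and R.~Gariepy. {\em Measure theory and fine properties of functions}. CRC Press, Boca Raton, 1992.

\bibitem{FKR} D.~Faraco, Y.~Kurylev, and A.~Ruiz. $G$-convergence, Dirichlet to Neumann maps and invisibility. {\em J. Funct. Anal.}, 267:2478--2506, 2014.

\bibitem{GZ} A.~Garc\'ia and G.~Zhang. Reconstruction from boundary measurements for less regular conductivities. With an appendix by R.~Brown, A.~Garc\'ia and G.~Zhang. arXiv:1212.0727, 2012.

\bibitem{Geb} B.~Gebauer. Localized potentials in electrical impedance tomography. {\em Inverse Probl. Imaging}, 2:251--269, 2008.

\bibitem{Gia} M.~Giaquinta. {\em Multiple integrals in the calculus of variations and nonlinear elliptic systems}. Princeton University Press, 1983.

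\bibitem{KY} H.~Kang and K.~Yun. Boundary determination of conductivities and Riemannian metrics via local Dirichlet-to-Neumann operator. {\em SIAM J. Math. Anal.}, 34:719--735, 2002.

\bibitem{KV} R.~Kohn and M.~Vogelius. Determining conductivity by boundary measurements. {\em Comm. Pure Appl. Math.}, 37:289--298, 1984.

\bibitem{Mat} P.~Mattila. {\em Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem{Mey} N.~Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. {\em Ann. Scuola Norm. Sup. Pisa (3)}, 17:189--206, 1963.

\bibitem{NT} G.~Nakamura and K.~Tanuma. Local determination of conductivity at the boundary from the Dirichlet-to-Neumann map. {\em Inverse Problems}, 17:405--419, 2001.

\bibitem{OAI} OpenAI. Nonuniqueness for bounded measurable scalar conductivities in three dimensions. Preprint, github.com/openai/math, 2026.

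\bibitem{PV} F.~Ponce-Vanegas. Recovery of the derivative of the conductivity at the boundary. arXiv:1908.08427, 2019.

\bibitem{SU} J.~Sylvester and G.~Uhlmann. Inverse boundary value problems at the boundary---continuous dependence. {\em Comm. Pure Appl. Math.}, 41:197--219, 1988.

\bibitem{Tri} H.~Triebel. {\em Theory of function spaces}. Birkh\"auser, Basel, 1983.

\bibitem{Zie} W.~Ziemer. {\em Weakly differentiable functions}. Springer, New York, 1989.

\end{thebibliography}

\end{document}
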